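\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{A short classification of the two-periodic mechanisms and Guest-Hutchinson modes of the Kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Kohn described the two-periodic mechanisms of the Kagome lattice and determined which two-periodic Guest-Hutchinson (GH) modes come from mechanisms. We give a short proof of this result. When the rotation of each triangle is written as a complex number, the compatibility conditions become linear. For period two they say only that triangles facing each other across a hexagon have rotations with a constant difference. Applying this fact to the rotations, to the angular velocities and to their squares gives the whole classification, including the completeness of the list of mechanisms. We also give short proofs of Li and Kohn's results on Fleck-Hutchinson modes, layered mechanisms and general lattices.
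\end{abstract}

\section{Introduction}

A lattice metamaterial is a periodic network of springs joined at free hinges. A \emph{mechanism} is a motion of the network that changes no spring length. A \emph{Guest-Hutchinson (GH) mode} is a periodic displacement that changes no spring length to first order \cite{GH}. Since GH modes are found by linear algebra, one would like to know which of them are initial velocities of mechanisms.

Li and Kohn \cite{LK} studied this question for the standard Kagome lattice. Their central result concerns deformations of twice the period of the lattice. The mechanisms form two families, with one and three parameters. The GH modes form a four-dimensional space, in which those that come from mechanisms are the union of a line and a three-dimensional subspace. To show this, they exhibit solutions of eight trigonometric equations, compute the positions of twelve vertices, and differentiate to get a basis of GH modes. They then test the basis against the self-stresses of the lattice and solve the resulting linear system.

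The proof given here uses no vertex coordinates, basis of modes, self-stresses or rank computations. It rests on two elementary lemmas. We prove the following, without assuming any result of \cite{LK}.
\begin{enumerate}[(a)]
\item The main theorem: the classification of two-periodic mechanisms, and of the two-periodic GH modes that come from periodic mechanisms (Theorem \ref{thm:main}, proved in sections \ref{sec:two} and \ref{sec:which}). The eight equations are not solved in general in \cite{LK}. We find all their solutions; those outside the two known families fold one triangle exactly onto another.
\item The classification of $N$-by-one periodic mechanisms, and of the Fleck-Hutchinson modes \cite{HF} that come from mechanisms (section \ref{sec:layers}).
\item For general lattices, the necessary condition for a GH mode to come from a mechanism, the Guest-Hutchinson theorem, and the special case in which every GH mode comes from a mechanism (section \ref{sec:general}).
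\end{enumerate}

Several ingredients come from earlier work.
\begin{itemize}
\item The two families and the consistency condition of section \ref{sec:which} are taken from \cite{LK}, as is the idea of comparing the average contraction of different lines of springs. That condition is a periodic form of the second-order stress test of Connelly and Whiteley \cite{CW}. The isotropy of the macroscopic deformation, which is part of Lemma \ref{lem:lines}, was proved for all periods in \cite{LK2}.
\item The use of complex numbers for planar linkages is classical. Borcea and Streinu \cite{BS} describe periodic frameworks of corner-sharing tetrahedra by linear relations among the rotations of the tetrahedra. In \cite{BS2} they use central symmetry to obtain a family of deformations of sodalite.
\item Kagome mechanisms with enlarged unit cells were studied by Kapko, Treacy, Thorpe and Guest \cite{KTTG}. Owen and Power \cite[Theorem 4.5]{OP} obtained uncountably many mechanisms by surgery along parallel lines.
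\end{itemize}
The step that shortens the argument is Lemma \ref{lem:two}, which we have not found in the literature.

Section \ref{sec:prelim} sets up the notation and states the main theorem. Sections \ref{sec:two} and \ref{sec:which} prove its two parts. Sections \ref{sec:layers} and \ref{sec:general} treat (b) and (c), and are not needed for the main theorem.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The Kagome lattice and the main theorem}

Identify the plane with $\mathbb C$, and put $L=\mathbb Z+\mathbb Z e^{i\pi/3}$ and $\Lambda=2L$. The standard Kagome lattice has vertex set $L\setminus\Lambda$, with a spring between any two vertices at distance $1$. Its faces are regular hexagons, centered at the points of $\Lambda$, and equilateral triangles, which point up or down. Each spring is a side of exactly one triangle and lies on an infinite straight \emph{line} of springs. The two triangles at a vertex $x$ have the form $T$ and $2x-T$.

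A deformation $u$ of the vertices is \emph{$N$-periodic} if $u(x)=Fx+\psi(x)$, with $F$ real-linear and $\psi$ invariant under translations in $N\Lambda$. It is \emph{energy-free} if it preserves the length of every spring and the orientation of every triangle. This means that
\begin{equation}\label{eq:r}
u(y)-u(x)=r(T)\,(y-x)\qquad\text{for every side $[x,y]$ of every triangle $T$},
\end{equation}
with $|r(T)|=1$. We call $r(T)$ the \emph{rotation} of $T$. A \emph{mechanism} is a continuous family $u(x,t)$ of length-preserving deformations with $u(x,0)=x$. By continuity, each of them is energy-free. The mechanism is $N$-periodic if all of them are.

An $N$-periodic \emph{GH mode} is an $N\Lambda$-invariant displacement $\varphi$, taken modulo translations, such that $\varphi(y)-\varphi(x)$ is perpendicular to $y-x$ on every spring. A triangle is infinitesimally rigid, so this means that $\varphi$ satisfies \eqref{eq:r} with $r=i\theta$ for a real function $\theta$, the \emph{angular velocity}. The mode \emph{comes from} a mechanism if $\partial_t u(x,0)=\varphi(x)$, that is, if $r(T,t)=1+it\theta(T)+o(t)$. We require no further smoothness. The mechanisms we construct will be analytic, with $F(t)$ symmetric as in \cite{LK}.

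Modulo $2\Lambda$ there are four up triangles $T_1,\dots,T_4$ and four down triangles $-T_1,\dots,-T_4$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\clip (-2.5,-1.74) rectangle (6.5,3.47);
\foreach \m in {-3,...,4}{
\foreach \n in {-1,...,3}{
\pgfmathtruncatemacro{\idx}{1+mod(\m+4,2)+2*mod(\n+4,2)}
\begin{scope}[shift={(2*\m+\n,1.732*\n)}]
\draw (-.5,.866)--(.5,.866)--(0,1.732)--cycle;
\draw[fill=black!15] (-.5,-.866)--(.5,-.866)--(0,-1.732)--cycle;
\node at (0,1.155) {\scriptsize\idx};
\node at (0,-1.155) {\scriptsize\idx};
\end{scope}}}
\end{tikzpicture}
\caption{The classes of $T_j$ (white) and $-T_j$ (shaded). Triangles facing each other across a hexagon have the same label, and every line passes all four labels.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Unit complex numbers $a_j=r(T_j)$, $b_j=r(-T_j)$ are the rotations of a two-periodic energy-free deformation if and only if one of the following holds:
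\begin{enumerate}[(A)]
\item $a_j=b_j$ for every $j$;
\item the pair $(a_j,b_j)$ does not depend on $j$;
\item the pair $(a_j,b_j)$ takes exactly two values, of the form $(a,b)$ and $(-b,-a)$.
\end{enumerate}
The matrix $F$ is multiplication by $\frac18\sum_j(a_j+b_j)$. In case (C), two neighboring triangles have opposite rotations and the same image. Hence a two-periodic mechanism stays in the families (A) and (B) for small $t$, and indeed as long as no two triangles coincide.
\item The two-periodic GH modes are those with angular velocities
\begin{equation}\label{eq:modes}
\theta(\pm T_j)=\sigma_j\pm\delta,\qquad \sigma_1+\sigma_2+\sigma_3+\sigma_4=0 .
\end{equation}
If $\delta=0$ or $\sigma_1=\dots=\sigma_4=0$, the mode comes from a two-periodic mechanism. Otherwise it comes from no periodic mechanism, of any period.
\end{enumerate}
\end{theorem}

\subsection{Closed functions and their averages}

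Consider the hexagon centered at $p$. Three alternate sides belong to up triangles $T$. Oriented counterclockwise, they are vectors $e_T$ with sum zero. The side opposite to $e_T$ is $-e_T$ and belongs to $2p-T$. We call a complex function $r$ on the triangles \emph{closed} if
\begin{equation}\label{eq:hex}
\sum_T\big(r(T)-r(2p-T)\big)\,e_T=0\qquad\text{for every hexagon}.
\end{equation}
This condition is linear in $r$. For a periodic function $f$ on the triangles, let $[f]$ be its average, and let $[f]_\ell$ be its average over the triangles with a side on the line $\ell$.

\begin{lemma}\label{lem:lines}
Equation \eqref{eq:r} has a solution $u$ if and only if $r$ is closed, and $u$ is then unique up to translation. It is $N$-periodic if and only if $r$ is $N\Lambda$-invariant. In that case $F$ is multiplication by $[r]$, and $[r]_\ell=[r]$ for every line $\ell$.
\end{lemma}

\begin{proof}
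Differences prescribed on the edges of a connected plane graph come from a function on the vertices exactly when they sum to zero around each face. For a triangle this is automatic, and for a hexagon it is \eqref{eq:hex}.

If $u$ is $N$-periodic, then its differences, and hence $r$, are $N\Lambda$-invariant. Conversely, if $r$ is invariant, then $u(x+\lambda)-u(x)$ is independent of $x$ and additive in $\lambda\in N\Lambda$, so it has the form $F\lambda$.

Summing \eqref{eq:r} over $2N$ consecutive springs of a line $\ell$ with unit direction $e$ gives $Fe=[r]_\ell\,e$. So parallel lines have the same average. Each triangle has exactly one side parallel to $e$, so this common average is $[r]$. Thus $Fe=[r]e$ in all three lattice directions.
\end{proof}

In particular, energy-free deformations correspond to closed functions $r$ with $|r|=1$. GH modes correspond to closed, periodic, real functions $\theta$ with $[\theta]=0$.

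\section{Two-periodic mechanisms of the Kagome lattice}\label{sec:two}

The following lemma can be read off from Figure \ref{fig}.

\begin{lemma}\label{lem:two}
For a $2\Lambda$-invariant function $f$ on the triangles, the following are equivalent:
\begin{enumerate}[(1)]
\item $f$ is closed;
\item $f$ has the same average on all lines;
\item $f(T_j)-f(-T_j)$ does not depend on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(T)=f(T)-f(-T)$. If $p\in\Lambda$, then $2p-T\equiv-T$ modulo $2\Lambda$, so \eqref{eq:hex} reads $\sum d(T)e_T=0$. Since $\sum e_T=0$, (3) implies (1). By Lemma \ref{lem:lines}, (1) implies (2).

Assume (2), and let $T$ be an up triangle with vertices $x,y,z$. These vertices are the three nonzero elements of $L/\Lambda\cong(\mathbb Z/2)^2$. Hence $y-x\equiv z$ modulo $\Lambda$, and $T$, $T+2x$, $T+2y$, $T+2z$ represent the four classes of up triangles. One period of the line through $x$ and $y$ passes the triangles $2x-T$, $T$, $2y-T$, $T+2(y-x)$. Modulo $2\Lambda$ these are
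\[
-(T+2x),\qquad T,\qquad -(T+2y),\qquad T+2z .
\]
The sum of $f$ over them is $d(T)+d(T+2z)+\sum_j f(-T_j)$. Comparing the three lines that bound $T$, we get $d(T+2x)=d(T+2y)=d(T+2z)$. So $d$ is constant on the three classes other than $T$. Since $T$ was arbitrary, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemmas \ref{lem:lines} and \ref{lem:two}, the deformation exists exactly when
\[
a_1-b_1=a_2-b_2=a_3-b_3=a_4-b_4,
\]
and then $F=[r]$. These equations hold in cases (A), (B) and (C). Conversely, let $d$ be the common value. If $d=0$, we have (A). If $d\ne0$, each $a_j$ lies on the unit circles centered at $0$ and at $d$. These circles meet only at $a_1$ and $d-a_1=-b_1$. Thus each $(a_j,b_j)$ is $(a_1,b_1)$ or $(-b_1,-a_1)$, which gives (B) or (C).

In case (C) there are $j\neq k$ with $b_k=-a_j$. As in the proof of Lemma \ref{lem:two}, the three neighbors of $T_j$ represent the three down classes other than $-T_j$. So one neighbor $2x-T_j$ has rotation $-a_j$. For each vertex $y$ of $T_j$ we then have $u(2x-y)=u(x)+a_j(y-x)=u(y)$.
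\end{proof}

\begin{remark}
Write $a_j=b_j=e^{i\alpha_j}$ in case (A). Removing the macroscopic rotation imposes $\sum_j\sin\alpha_j=0$, and then $F=\frac14\sum_j\cos\alpha_j$. This is the three-parameter mechanism of \cite[Section 4]{LK}, whose angles are $\alpha_j+\pi/3$. In case (B), removing the rotation leaves $(a_j,b_j)=(e^{i\tau},e^{-i\tau})$ and $F=\cos\tau$. This is the twisted Kagome lattice. In both cases the vertex positions are obtained by summing \eqref{eq:r} along a path.
\end{remark}

\section{Which GH modes come from periodic mechanisms?}\label{sec:which}

\subsection{The consistency condition}

Suppose that the GH mode $\theta$ comes from a periodic mechanism, of any period. Since $|r|=1$,
\[
2-2\Rea r=|r-1|^2=t^2\theta^2+o(t^2).
\]
By Lemma \ref{lem:lines}, the left side has the same average on all lines. Dividing by $t^2$ and letting $t\to0$, we obtain the \emph{consistency condition}:
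\begin{equation}\label{eq:cons}
\theta^2\text{ has the same average on all lines.}
\end{equation}
In the other direction, given a GH mode $\theta$, consider the unit complex numbers
\begin{equation}\label{eq:lift}
r(T,t)=\sqrt{1-t^2\theta(T)^2}+it\,\theta(T).
\end{equation}
If the square root is closed for all small $t$, then so is $r$. By Lemma \ref{lem:lines}, $\theta$ then comes from a mechanism with the same period, and $F(t)=[r]$ is real.

\subsection{The two-periodic GH modes}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:two}, a $2\Lambda$-invariant $\theta$ is closed exactly when $\theta(T_j)-\theta(-T_j)$ is a constant $2\delta$. Together with $[\theta]=0$, this is \eqref{eq:modes}.

If $\theta$ comes from a periodic mechanism, then \eqref{eq:cons} and Lemma \ref{lem:two} show that
\[
\theta(T_j)^2-\theta(-T_j)^2=4\delta\sigma_j
\]
does not depend on $j$. Since $\sum_j\sigma_j=0$, every $\delta\sigma_j$ vanishes. Conversely, if every $\delta\sigma_j$ vanishes, the square root in \eqref{eq:lift} takes equal values on $T_j$ and $-T_j$. It is therefore closed by Lemma \ref{lem:two}, and \eqref{eq:lift} is the required mechanism.
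\end{proof}

The subspace $\delta=0$ is tangent to the family (A), and the line $\sigma_1=\dots=\sigma_4=0$ is tangent to (B). In the notation of \cite{LK}, they are spanned by $\varphi^2_1,\varphi^2_2,\varphi^2_3$ and by $\varphi^1_1$, respectively.

\section{$N$-by-one mechanisms and Fleck-Hutchinson modes}\label{sec:layers}

Now let $r$ be invariant under the horizontal translation by $2$. Number the horizontal lines $\ell_k$ from bottom to top. Let $a_k$ and $b_k$ be the values of $r$ on the up and down triangles with a side on $\ell_k$. For a hexagon between $\ell_k$ and $\ell_{k+1}$, the three differences in \eqref{eq:hex} are $a_{k+1}-b_k$ and, twice, $a_k-b_{k+1}$. Since $\sum e_T=0$,
\begin{equation}\label{eq:layer}
r\text{ is closed}\iff a_k+b_k\text{ does not depend on }k.
\end{equation}

\begin{proposition}\label{prop:layers}
\begin{enumerate}[(i)]
\item Up to a rigid motion, the energy-free deformations with this invariance are given by
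\[
(a_k,b_k)=(e^{i\varepsilon_k\tau},e^{-i\varepsilon_k\tau}),\qquad |\tau|<\pi/2,
\]
with arbitrary signs $\varepsilon_k=\pm1$, and by the folded states $b_k=-a_k$ with arbitrary $|a_k|=1$.
\item The GH modes with this invariance have $\theta=f_k$ on the up triangles and $\theta=-f_k$ on the down triangles of $\ell_k$, for an arbitrary real periodic sequence $f_k$. Such a mode comes from a periodic mechanism if and only if $|f_k|$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
If the sum in \eqref{eq:layer} is nonzero, rotate so that it equals $2\cos\tau>0$. The only unit numbers with this sum are $e^{i\tau}$ and $e^{-i\tau}$. This proves (i).

The form of $\theta$ in (ii) follows from \eqref{eq:layer} and $[\theta]=0$. We have $[\theta^2]_{\ell_k}=f_k^2$, so \eqref{eq:cons} forces $|f_k|$ to be constant. If it is, the square root in \eqref{eq:lift} is constant, hence closed.
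\end{proof}

Varying $\tau$ gives an $N$-by-one periodic mechanism when $(\varepsilon_k)$ has period $N$, and a non-periodic mechanism when $(\varepsilon_k)$ is not periodic. The four layers of \cite[Section 6]{LK} are the four values of $(\varepsilon_k,\varepsilon_{k+1})$.

The Fleck-Hutchinson modes $u_1^{s,N}$ and $u_2^{s,N}$ of \cite[Section 5.4]{LK}, where $0\le s\le N/2$, are the modes with $f_k=\cos(2\pi ks/N)$ and $f_k=\sin(2\pi ks/N)$. The other two families of such modes are obtained by rotating the lattice.

\begin{corollary}
A nonzero mode $c_1u_1^{s,N}+c_2u_2^{s,N}$ comes from a periodic mechanism if and only if $s=0$, or $s=N/2$, or $s=N/4$ and $|c_1|=|c_2|$.
\end{corollary}

\begin{proof}
Put $z=c_1-ic_2\neq0$ and $\zeta=e^{4\pi is/N}$, so that $2f_k^2=|z|^2+\Rea(z^2\zeta^k)$. This is constant if $\zeta=1$. Otherwise $\Rea(z^2\zeta^k)$ has mean zero, so it is constant only if it vanishes for all $k$. That happens exactly when $z^2$ is imaginary and $\zeta=-1$.
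\end{proof}

\section{General lattices: a necessary condition and a special case}\label{sec:general}

Consider any periodic planar lattice, with $n$ vertices and $m$ springs in a chosen period cell. For a spring $[x,y]$, write $e=y-x$ and $\Delta\psi=\psi(y)-\psi(x)$, and let a dot denote the Euclidean inner product. For a symmetric matrix $\xi$ and a periodic displacement $\psi$, let $R(\xi,\psi)\in\mathbb R^m$ have entries $R_e=e\cdot(\xi e+\Delta\psi)$. The deformation $x+\xi x+\psi(x)$ preserves lengths exactly when
\begin{equation}\label{eq:len}
2R_e(\xi,\psi)+|\xi e+\Delta\psi|^2=0\qquad\text{on every spring}.
\end{equation}
As in \cite{LK}, we remove the macroscopic rotation from a periodic mechanism, so that it has this form. The GH modes are the solutions of $R(0,\varphi)=0$ modulo translations.

\begin{proposition}
If a GH mode $\varphi$ comes from a mechanism with the chosen period, then there are a symmetric $\xi_2$ and a periodic $\varphi_2$ such that
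\begin{equation}\label{eq:nec}
2R_e(\xi_2,\varphi_2)+|\Delta\varphi|^2=0\qquad\text{on every spring}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:len}, the vector with entries $t^{-2}|\xi(t)e+\Delta\psi(t)|^2$ lies in the range of $R$, a subspace of $\mathbb R^m$. So does its limit as $t\to0$, which has entries $|\Delta\varphi|^2$.
\end{proof}

\begin{remark}
For the Kagome lattice, \eqref{eq:nec} is equivalent to \eqref{eq:cons}. Each vertex lies on exactly two lines, so the components of $\varphi_2$ along different lines can be chosen independently. Also $|\Delta\varphi|^2=\theta^2$. Hence \eqref{eq:nec} has a periodic solution $\varphi_2$ exactly when $[\theta^2]_\ell=-2e\cdot\xi_2e$ for every line $\ell$, where $e$ is its direction. This forces parallel lines to have the same average, which must be $[\theta^2]$. Conversely, if \eqref{eq:cons} holds, take $\xi_2=-\frac12[\theta^2]I$.
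\end{remark}

The lattice is a \emph{Maxwell lattice} if $m=2n$. Its effective energy at strain $\xi$ is the minimum over $\psi$ of a positively weighted sum of the squares $R_e(\xi,\psi)^2$. The effective tensor is therefore \emph{non-degenerate} exactly when $R(\xi,\psi)=0$ implies $\xi=0$.

\begin{proposition}
A non-degenerate Maxwell lattice has a nonzero GH mode. If the space of GH modes is one-dimensional, then every GH mode $\varphi$ comes from an analytic mechanism
\[
u(x,t)=x+t\varphi(x)+t^2\big(\xi_2x+\varphi_2(x)\big)+\cdots,
\]
where $\xi_2,\varphi_2$ satisfy \eqref{eq:nec}.
\end{proposition}

The first assertion is the Guest-Hutchinson theorem \cite{GH}, and the second is the proposition of \cite[Section 7]{LK}. The proof is the standard regular-point argument of rigidity theory \cite{AR}.

\begin{proof}
Remove translations by requiring $\psi$ to vanish at one vertex. Then $R$ maps $\mathbb R^{2n+1}$ to $\mathbb R^{2n}$, so its kernel is nonzero. By non-degeneracy, the kernel is the space of GH modes.

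If the kernel is a line, $R$ is onto. Since $2R$ is the derivative at the origin of the left side of \eqref{eq:len}, the implicit function theorem shows that the nearby solutions form an analytic curve tangent to the kernel. Parametrize this curve with initial velocity $(0,\varphi)$. The coefficient of $t^2$ in \eqref{eq:len} is then \eqref{eq:nec}.
\end{proof}

\end{document}
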